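\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Nonlocal minimal surfaces and one energy inequality]{Regularity and Bernstein-type results for nonlocal\\ minimal surfaces from one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Figalli and Valdinoci: Lipschitz nonlocal minimal surfaces are smooth, and Bernstein's theorem holds in $\R^{n+1}$ whenever there are no singular nonlocal minimal cones in $\R^n$. Both follow from a Liouville lemma for finite differences, proved with a single test function.
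\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and $s\in(0,1)$. We write $X=(x,\tau)\in\R^n\times\R$, and denote by $B_R$ and $D_R$ the balls of radius $R$ centered at the origin in $\R^{n+1}$ and $\R^n$, respectively. Following \cite{CRS}, the ``$s$-perimeter'' of a measurable set $E\subset\R^{n+1}$ in a bounded open set $\Omega$ is
$$
\Per_s(E,\Omega):=\frac12\iint_{\{X\in\Omega\text{ or }Y\in\Omega\}}\frac{|\chi_E(X)-\chi_E(Y)|}{|X-Y|^{n+1+s}}\,dX\,dY .
$$
The set $E$ is ``$s$-minimal in $\Omega$'' if this quantity is finite and cannot be decreased by modifying $E$ inside $\Omega$. It is ``$s$-minimal'' if this holds in every ball. As usual, sets and functions are identified when they agree almost everywhere, and $\partial E$ consists of the points all of whose neighborhoods meet both $E$ and $E^c$ in positive measure.

By \cite{CRS,BFV}, an $s$-minimal boundary is smooth wherever it is sufficiently flat. Figalli and Valdinoci showed that it is enough for the boundary to be, near each point and in suitable coordinates, the graph of a Lipschitz function:

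\begin{theorem}[{\cite[Theorem 1.1]{FV}}]\label{T1}
If $E$ is $s$-minimal in $B_1\subset\R^{n+1}$ and $\partial E\cap B_1$ is locally Lipschitz, then $\partial E\cap B_1$ is of class $C^\infty$.
\end{theorem}

For $u:\R^n\to\R$, let $E_u:=\{(x,\tau):\tau<u(x)\}$. An ``$s$-minimal cone'' is an $s$-minimal set $\C$ such that $0\in\partial\C$ and $t\C=\C$ for all $t>0$. The second result of \cite{FV} is the nonlocal version of a theorem of De Giorgi \cite{DG}:

\begin{theorem}[{\cite[Theorem 1.2]{FV}}]\label{T2}
Suppose that every $s$-minimal cone in $\R^n$ is a half-space. If $u:\R^n\to\R$ and $E_u$ is $s$-minimal, then $u$ is affine.
\end{theorem}

The assumption on cones is trivial for $n=1$ and is proved in \cite{SV} for $n=2$. Hence, as noted in \cite{FV}:

\begin{corollary}
If $n\le2$ and $E_u$ is $s$-minimal, then $u$ is affine.
\end{corollary}

Several proofs of these theorems are known. In \cite{FV} one reduces to cones that are smooth away from the vertex, and then slides a perturbed copy of the cone against the cone itself, with a different barrier for each theorem. Farina and Valdinoci \cite{FaV} keep the reduction to smooth cones. They differentiate the curvature equation and use a maximum principle to classify the cones that are locally Lipschitz graphs away from the vertex. The other proofs rely on De Giorgi--Nash--Moser theory. Fall \cite{Fa} obtains the regularity of Lipschitz graphs by applying the nonlocal De Giorgi--Nash theorem to difference quotients. Cozzi, Farina and Lombardini \cite{CFL} deduce Theorem~\ref{T2} from Theorem~\ref{T1} and the weak Harnack inequality on $s$-minimal surfaces of Cabr\'e and Cozzi \cite{CC}.

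Here both theorems come from one elementary fact, Lemma~\ref{LL}, applied to $u(x+h)-u(x)$. Its proof uses neither a Sobolev nor a Harnack inequality, and we never construct a barrier or differentiate the curvature. For Theorem~\ref{T1} we need no monotonicity formula and no dimension reduction: the only results we quote are that limits of minimizers are minimizers and that flat minimizers are smooth. Moreover, the lemma does not require ellipticity at small scales. It therefore applies to the blow-down in Theorem~\ref{T2} directly, and the usual intermediate step, a gradient bound for the blow-down, disappears.

Some of the ingredients are borrowed. The weak equation for graphs is studied in \cite{CL}, and the equation for finite differences is used in \cite{Fa}. That the nonlocal Caccioppoli inequality contains a useful term coupling positive and negative parts was exploited in \cite{CCV,Co}. The Liouville property for graphs of linear growth is known \cite[Theorem 1.6]{CC}, as a consequence of a gradient estimate and Harnack's inequality. What is new, as far as we know, is the direct passage from the energy inequality to the Liouville property, for kernels that may degenerate.

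Section~\ref{S:L} contains the Liouville lemma and its application to graphs. In Section~\ref{S:B} we state the results quoted from \cite{CRS,BFV} and recall a standard consequence for blow-downs. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S:1} and~\ref{S:2}.

\section{A Liouville lemma for finite differences}\label{S:L}

We write $\av{w}{R}$ for the average of $w$ on $D_R$. By a ``test function'' we mean a bounded, compactly supported $\varphi\in BV(\R^n)$. Such a function satisfies $\|\varphi(\cdot+z)-\varphi\|_{L^1}\le C\min\{|z|,1\}$, and so
\begin{equation}\label{test}
\iint\frac{|\varphi(x)-\varphi(y)|}{|x-y|^{n+s}}\,dx\,dy<\infty .
\end{equation}

\begin{lemma}\label{LL}
Let $c>0$, and let $K$ be a symmetric measurable kernel on $\R^n\times\R^n$ such that
\begin{equation}\label{K}
K(x,y)\le|x-y|^{-n-1-s},\qquad K\ge cR^{-n-1-s}\ \text{ on }D_R\times D_R\ \text{ for all }R\ge1.
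\end{equation}
Let $w\in BV_{\rm loc}(\R^n)$ be such that $|w(x)|/(1+|x|)$ is bounded and $\sup_{R\ge1}\av{|w|}{R}<\infty$. Assume that
\begin{equation}\label{lin}
\iint K(x,y)\big(w(x)-w(y)\big)\big(\varphi(x)-\varphi(y)\big)\,dx\,dy=0
\end{equation}
for every test function $\varphi$, the integral being absolutely convergent. Then $w$ is constant.
\end{lemma}

\begin{proof}
Suppose not. Take $a,b$ with $\operatorname{ess\,inf}w<a<b<\operatorname{ess\,sup}w$, and set
$$
f:=(w-b)_+,\qquad g:=(a-w)_+,\qquad \mu:=\frac{b-a}2,\qquad
\vartheta:=\frac1\mu\,\sup_{R\ge1}\,\av{f+g}{R}.
$$
Then $\vartheta\to0$ as $a\searrow\operatorname{ess\,inf}w$ and $b\nearrow\operatorname{ess\,sup}w$. Indeed, if $w$ is bounded then $f+g\to0$ uniformly while $\mu$ increases. If $w$ is unbounded then $\mu\to\infty$, while the averages of $f+g$ are uniformly bounded and decrease.

Let $V_f(R):=\int_{D_R}(f^2+\mu f)$, and define $V_g$ in the same way. We claim that, for all $R\ge1$ and $\delta\in(0,1)$,
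\begin{equation}\label{claim}
\av{w}{R}\le\frac{a+b}2\quad\Longrightarrow\quad
V_f(R)\le C\big(\delta^{1-s}+\vartheta\,\delta^{-n-1-s}\big)V_f(3R),
\end{equation}
where $C$, here and below, depends only on $n$, $s$ and $c$.

Let $\eta(x):=\min\{1,(2-|x|/R)_+\}$, $\varphi:=\eta^2f$ and $p:=(b-w)_+$. Since $w-b=f-p$ and $fp=0$, we have
\begin{align*}
&\big(w(x)-w(y)\big)\big(\varphi(x)-\varphi(y)\big)+f(x)f(y)\big(\eta(x)-\eta(y)\big)^2\\
&\qquad=\big(\eta(x)f(x)-\eta(y)f(y)\big)^2+\varphi(x)p(y)+\varphi(y)p(x)\ \ge\ 0 .
\end{align*}
We multiply by $K$ and integrate. Since $\eta=1$ on $D_R$, \eqref{lin} and \eqref{K} give the energy inequality
\begin{equation}\label{cacc}
\frac{c}{R^{n+1+s}}\iint_{D_R\times D_R}\big(w(x)-w(y)\big)\big(f(x)-f(y)\big)\,dx\,dy
\le\iint\frac{f(x)f(y)\big(\eta(x)-\eta(y)\big)^2}{|x-y|^{n+1+s}}\,dx\,dy .
\end{equation}
The double integral on the left equals $2|D_R|\int_{D_R}(w-\av{w}{R})f$. By the assumption in \eqref{claim}, $w-\av{w}{R}\ge f+\mu$ wherever $f>0$. Hence the left-hand side is at least $2c|D_1|R^{-1-s}V_f(R)$.

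On the right, only pairs with at least one point in $D_{2R}$ contribute.\footnote{For Theorem~\ref{T1} only bounded functions $w$ are needed. In that case the splitting below can be skipped: the right-hand side of \eqref{cacc} is at most $CR^{-1-s}\sup f\int_{D_{2R}}f$, and $\sup f/\mu\to0$.} If $|x-y|<\delta R$, both points lie in $D_{3R}$. Using $2f(x)f(y)\le f(x)^2+f(y)^2$ and $|\nabla\eta|\le1/R$, we bound the contribution of these pairs by
$$
R^{-2}\int_{D_{\delta R}}|z|^{1-n-s}\,dz\int_{D_{3R}}f^2= C\delta^{1-s}R^{-1-s}\int_{D_{3R}}f^2 .
$$
If $|x-y|\ge\delta R$ and $x\in D_{2R}$, then $|x-y|\ge\delta(R+|y|)/4$. So, by symmetry, the remaining pairs contribute at most
$$
C\delta^{-n-1-s}\int_{\R^n}\frac{f(y)\,dy}{(R+|y|)^{n+1+s}}\int_{D_{2R}}f
\le C\vartheta\,\delta^{-n-1-s}R^{-1-s}\int_{D_{2R}}\mu f,
$$
where we summed over dyadic annuli, using $\av{f}{2^jR}\le\vartheta\mu$ for all $j\ge0$. This proves \eqref{claim}.

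Now we fix $\delta$, and then $a$ and $b$, so that the factor in front of $V_f(3R)$ in \eqref{claim} is at most $3^{-2n-5}$. When $\av{w}{R}\ge(a+b)/2$, the same argument applied to $-w$ gives the same inequality for $V_g$. Thus at each scale one of the two inequalities holds. Since $V_f$ and $V_g$ are nondecreasing, their product $W:=V_fV_g$ satisfies
$$
W(R)\le3^{-2n-5}\,W(3R)\qquad\forall\,R\ge1 .
$$
But $w$ grows at most linearly, so $W(R)=O(R^{2n+4})$, and iterating we get $W\equiv0$. This is impossible, because neither $f$ nor $g$ vanishes almost everywhere.
\end{proof}

The lemma applies to the finite differences of an $s$-minimal graph:

\begin{proposition}\label{PP}
Assume that $E_u$ is $s$-minimal and that, for some $M>0$,
\begin{equation}\label{hyp}
|u(x)|\le M(1+|x|),\qquad \av{|u(\cdot+h)-u|}{R}\le M|h|\qquad\forall\,x\in\R^n,\ |h|\le1\le R.
\end{equation}
Then $u$ is affine. In particular, this is the case if $E_u$ is $s$-minimal and $u$ is globally Lipschitz.
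\end{proposition}

\begin{proof}
For $x\ne y$ and $m\in\R$, let
$$
J_{xy}(m):=\frac12\int_\R\frac{|m-r|}{(|x-y|^2+r^2)^{\frac{n+1+s}2}}\,dr .
$$
This is finite since $n+s>1$, and
$$
J_{xy}'(0)=0,\qquad J_{xy}''(m)=(|x-y|^2+m^2)^{-\frac{n+1+s}2},\qquad |J_{xy}'|\le C|x-y|^{-n-s}.
$$
For any $v:\R^n\to\R$, the substitution $\sigma=\tau+r$ shows that
$$
\frac12\iint_{\R^2}\frac{|\chi_{E_v}(x,\sigma)-\chi_{E_v}(y,\tau)|}{|(x,\sigma)-(y,\tau)|^{n+1+s}}\,d\sigma\,d\tau=J_{xy}\big(v(x)-v(y)\big).
$$
Let $\varphi$ be a test function and $|t|\le1$. Since $u$ is locally bounded, the subgraph of $v:=u+t\varphi$ agrees with $E_u$ outside a fixed ball $\Omega$. Integrating first in the vertical variables, we get
$$
0\le\Per_s(E_{v},\Omega)-\Per_s(E_u,\Omega)=\iint\Big[J_{xy}\big(v(x)-v(y)\big)-J_{xy}\big(u(x)-u(y)\big)\Big]dx\,dy .
$$
The bracket is bounded in absolute value by $C|t||\varphi(x)-\varphi(y)||x-y|^{-n-s}$, which is integrable by \eqref{test}. So we may differentiate at $t=0$, and we obtain the absolutely convergent identity
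$$
\iint J_{xy}'\big(u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big)\,dx\,dy=0 .
$$
The same identity holds for $u(\cdot+h)$, where $|h|\le1$. Subtracting, we see that $w:=u(\cdot+h)-u$ solves \eqref{lin} with
$$
K(x,y):=\int_0^1\Big(|x-y|^2+|u_\lambda(x)-u_\lambda(y)|^2\Big)^{-\frac{n+1+s}2}d\lambda,\qquad u_\lambda:=u+\lambda w .
$$
This kernel is symmetric, and it satisfies \eqref{K} because $|u_\lambda|\le3MR$ in $D_R$ for $R\ge1$. By \eqref{hyp}, $w$ belongs to $BV_{\rm loc}$, grows at most linearly and has bounded averages. Hence $w$ is constant by Lemma~\ref{LL}. As $h$ is arbitrary, every mollification of $u$ has constant gradient, and so $u$ is affine.
\end{proof}

\section{Known facts on flatness and blow-downs}\label{S:B}

We now list the results that we use without proof. Sets are understood to converge in $L^1_{\rm loc}$. Only (A) and (B) are needed for Theorem~\ref{T1}.

\begin{itemize}
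\item[(A)] If the sets $E_j$ are $s$-minimal in a ball $B$ and $E_j\to E$, then $E$ is $s$-minimal in $B$. Moreover, on compact subsets of $B$, the boundaries $\partial E_j$ eventually lie in any given neighborhood of $\partial E$ \cite[Theorem 3.3 and Corollary 4.4]{CRS}.

\item[(B)] There exist $\eps_0,\gamma,C_0>0$, depending only on $n$ and $s$, with the following property. If $E$ is $s$-minimal in $B_1$, $0\in\partial E$, and $\partial E\cap B_1\subset\{|X\cdot\nu|\le\eps_0\}$ for a unit vector $\nu$, then $\partial E\cap B_{1/2}$ is a $C^\infty$ graph in the direction $\nu$, with $C^{1,\gamma}$ norm at most $C_0$ (\cite[Theorem 6.1]{CRS} and \cite[Theorem 1]{BFV}).

\item[(C)] If $E$ is $s$-minimal and $0\in\partial E$, then for some sequence $r_j\to\infty$ the sets $E/r_j$ converge to an $s$-minimal cone, called a ``blow-down'' of $E$ (\cite[Theorem 9.2]{CRS}, see also \cite[Section 2]{CFL}).

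\item[(D)] If $\C\subset\R^{n+1}$ is an $s$-minimal cone and $P\in\partial\C\setminus\{0\}$, then for some sequence $\lambda_j\to\infty$ the sets $\lambda_j(\C-P)$ converge to a rotation of $\C'\times\R$, where $\C'$ is an $s$-minimal cone in $\R^n$ \cite[Theorem 10.3]{CRS}.

\item[(E)] If $E$ is $s$-minimal and contains a ball whose boundary passes through $0\in\partial E$, then $\int(\chi_E-\chi_{E^c})(Y)\,|Y|^{-n-1-s}\,dY\le0$ in the principal value sense \cite[Theorem 5.1]{CRS}.
\end{itemize}

The next statement is \cite[Lemma 3.1]{FV}. We include its standard proof.

\begin{lemma}\label{BL}
An $s$-minimal set having a half-space as a blow-down is itself a half-space.
\end{lemma}

\begin{proof}
Let $0\in\partial E$ and $E/r_j\to\{X\cdot\nu<0\}$. By (A), we can apply (B) to $E/r_j$ for large $j$. So $\partial E\cap B_{r_j/2}$ is the graph, in the direction $\nu$, of a function whose gradient has $C^\gamma$ seminorm at most $C_0r_j^{-\gamma}$. Letting $j\to\infty$, we find that $\partial E$ is a hyperplane.
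\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S:1}

Take a point of $\partial E\cap B_1$, and choose coordinates centered at it in which $E$ coincides, near the origin, with the subgraph of a Lipschitz function $u$ with $u(0)=0$. By the Arzel\`a--Ascoli theorem there are $r_j\searrow0$ such that $u(r_j\,\cdot)/r_j$ converges locally uniformly to a globally Lipschitz function $u_0:\R^n\to\R$.

Then $E/r_j\to E_{u_0}$, so $E_{u_0}$ is $s$-minimal by (A), and $u_0$ is linear by Proposition~\ref{PP}. By the uniform convergence, $\partial(E/r_j)\cap B_1$ lies within distance $\eps_0$ of the graph of $u_0$ when $j$ is large. Hence $\partial E$ is $C^\infty$ near the origin by (B).\qed

\section{Proof of Theorem~\ref{T2}}\label{S:2}

After a translation we have $0\in\partial E_u$. Let $\C$ be a blow-down of $E_u$. By Lemma~\ref{BL}, it suffices to show that $\C$ is a half-space: then $E_u$ is a half-space too, and since $u$ is finite this means that $u$ is affine.

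By (D) and our assumption on cones, for every $P\in\partial\C\setminus\{0\}$ some sequence $\lambda_j(\C-P)$ converges to a half-space $H_P$ with $0\in\partial H_P$. So, by (A) and (B), $\partial\C$ is a smooth hypersurface away from the origin. In particular we may take $\C$ open, and summing over dyadic annuli we get\footnote{This area bound is the only real use we make of the regularity of $\C$. By \cite{CSV}, the corresponding perimeter bound holds for all $s$-minimal sets.}
\begin{equation}\label{area}
\mathcal H^n(\partial\C\cap B_R)=AR^n\qquad\forall\,R>0,
\end{equation}
for some $A<\infty$. Also, $\C$ is a limit of subgraphs, so with $e:=(0,\dots,0,1)$ we have
\begin{equation}\label{mono}
\C-te\subset\C\qquad\forall\,t\ge0 .
\end{equation}
We distinguish two cases.

\medskip
\noindent\emph{Case 1: $e\in\partial\C$ or $-e\in\partial\C$.} We argue as in the classical theory of limits of graphs with infinite values, see \cite{G}. Replacing $\C$ by $-\C^c$ if necessary, which preserves \eqref{mono}, we assume that $e\in\partial\C$. Since $\lambda_j(\C-e)=\C-\lambda_je\subset\C$, in the limit we get $H_e\subset\C$. Then (E) and the symmetry of $H_e$ give
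$$
0\ge\int_{\R^{n+1}}\frac{\chi_\C(Y)-\chi_{\C^c}(Y)}{|Y|^{n+1+s}}\,dY=2\int_{\C\setminus H_e}\frac{dY}{|Y|^{n+1+s}},
$$
that is, $\C=H_e$.

\medskip
\noindent\emph{Case 2: $\pm e\notin\partial\C$.} For some $\rho>0$, each of the balls $B_\rho\pm e$ is either contained in $\C$ or disjoint from it. By \eqref{mono}, $B_\rho+e\subset\C$ would imply $B_\rho\subset\C$, and $B_\rho-e\subset\C^c$ would imply $B_\rho\subset\C^c$. Both are excluded, since $0\in\partial\C$. Thus $B_\rho+e\subset\C^c$ and $B_\rho-e\subset\C$. As $\C$ is a cone satisfying \eqref{mono}, it follows that $\C=E_v$ for a function $v$ with $|v(x)|\le|x|/\rho$.

Let $|h|\le1\le R$. The integral $\int_{D_R}|v(x+h)-v(x)|\,dx$ is the measure of the set of $X\in D_R\times\R$ such that exactly one of $X$ and $X+(h,0)$ belongs to $\C$. The segment joining two such points meets $\partial\C\cap B_{LR}$, where $L:=2+2/\rho$. Hence, by Fubini's theorem along the lines parallel to $(h,0)$ and by \eqref{area},
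$$
\int_{D_R}|v(x+h)-v(x)|\,dx\le|h|\,\mathcal H^n(\partial\C\cap B_{LR})=AL^n|h|R^n .
$$
So $v$ satisfies \eqref{hyp}. By Proposition~\ref{PP} it is affine, and $\C$ is a half-space in this case as well.\qed

\end{document}
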